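\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\adeg}[1]{\mathsf{deg}^{\ell_{#1}}_\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\title{Approximate Degree of Submodular Functions:\\ the Exact Order in $\ell_2$ and the Exact Exponent in $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the degree $\adeg{p}(f)$ that a polynomial needs in order to approximate a submodular function $f:\zo^n\to[0,1]$ within $\eps$ in $\ell_p$. Over the uniform distribution, Feldman and Vondr\'ak proved that $\adeg{2}(f)=O(\log(1/\eps)/\eps^{4/5})$ and that degree $\Omega(1/\eps^{4/5})$ can be necessary. In $\ell_1$, the exponent was only known to lie between $2/3$ and $4/5$. We prove the following.
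\begin{itemize}
\item $\adeg{2}(f)=O(1/\eps^{4/5})$, which is optimal up to a constant factor.
\item $\adeg{1}(f)=O(1/\eps^{3/4})$, and some monotone submodular function requires degree $\Omega(\eps^{-3/4}/\log^{1/4}(1/\eps))$. This settles, up to a factor of $\log^{1/4}(1/\eps)$, a problem posed by Feldman, Kothari and Vondr\'ak.
\item For every $p\in[1,2]$ the optimal exponent is $\max\{\frac34,\frac{2p}{2p+1}\}$.
\end{itemize}
The upper bounds hold over every product distribution, with constants that do not depend on the distribution. We also obtain approximation by juntas of the optimal size $O(1/\eps^2)$, and a PAC learning algorithm for $\ell_2$ error whose dependence on $\eps$ is the optimal $2^{O(1/\eps^{4/5})}$.
\end{abstract}

\section{Introduction}

Approximation by low-degree polynomials underlies many learning algorithms on the hypercube. An approximation in $\ell_2$ amounts to concentration of the Fourier spectrum, and it drives the algorithm of Linial, Mansour and Nisan \cite{LMN93}. An approximation in $\ell_1$ is what agnostic learning with absolute error calls for \cite{KKMS08,DFTWW15}. In both cases the degree appears in the exponent of the running time.

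This paper concerns submodular functions, the standard model of diminishing returns in optimization and economics. Their learnability has been studied in connection with valuation functions \cite{BH18} and private data release \cite{GHRU11}. Throughout, the range is normalized to $[0,1]$.

Cheraghchi et al.\ \cite{CKKL12} showed that degree $O(1/\eps^2)$ suffices for $\ell_2$ error $\eps$ over any product distribution. For the uniform distribution, Feldman and Vondr\'ak \cite{FV15} lowered the degree to $O(\log(1/\eps)/\eps^{4/5})$ and proved a lower bound of $\Omega(1/\eps^{4/5})$. Their upper bound is also the best one known for $\ell_1$, where the lower bound, due to Feldman, Kothari and Vondr\'ak \cite{FKV13}, is $\Omega(1/\eps^{2/3})$. Finding the degree in $\ell_1$ is stated as an open problem in \cite{FKV17}. Both lower bounds come from the ``hockey-stick'' function $\min\{1,\frac2k\sum_{i\le k}x_i\}$.

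\subsection{Our Results}

Let $\adeg{p}(f)$ be the least degree of a polynomial $P$ with $\|f-P\|_p\le\eps$, where $0<\eps<1/2$. Let $W^{>d}(f)$ be the Fourier weight of $f$ above degree $d$. Our first result closes the gap in $\ell_2$ and removes the assumption that the distribution is uniform.

\begin{theorem}\label{thm:l2}
Over every product distribution, every submodular $f:\zo^n\to[0,1]$ satisfies $W^{>d}(f)=O(d^{-5/2})$ for all $d\geq1$. Equivalently, $\adeg{2}(f)=O(1/\eps^{4/5})$.
\end{theorem}

In $\ell_1$ it turns out that neither of the known exponents is the right one. In particular, the hockey-stick function is no longer the worst case.

\begin{theorem}\label{thm:l1}
Over every product distribution, every submodular $f:\zo^n\to[0,1]$ satisfies $\adeg{1}(f)=O(1/\eps^{3/4})$. For every sufficiently small $\eps$ there is a monotone submodular function with range in $[0,1]$ that has $\adeg{1}(f)=\Omega(\eps^{-3/4}/\log^{1/4}(1/\eps))$ over the uniform distribution.
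\end{theorem}

The same proofs give the exponent for every norm in between. It is constant up to $p=3/2$ and increases from there on; see Figure~\ref{fig:table}.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
$\begin{array}{||c||c|c||}\hline
\text{Norm}&\text{lower bound}&\text{upper bound}\\ \hline\hline
1\le p<3/2&\Omega(\eps^{-3/4}/\log^{1/4}(1/\eps))&O_p(\eps^{-3/4})\\ \hline
3/2\le p<2&\Omega(\eps^{-2p/(2p+1)})&O(\eps^{-2p/(2p+1)}\log^2(1/\eps))\\ \hline
p=2&\Omega(\eps^{-4/5})\ \text{\cite{FV15}}&O(\eps^{-4/5})\\ \hline
\end{array}$
\caption{\small Worst-case $\adeg{p}$ of a submodular function with range in $[0,1]$. The upper bounds hold for all product distributions. The lower bounds hold for monotone functions and the uniform distribution.}
\label{fig:table}
\end{figure}

For $p<2$ we do not determine the power of the logarithm, and we prove no upper bound for $p>2$.

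As a first application, we show that over the uniform distribution every submodular function is $\eps$-close in $\ell_2$ to a submodular function of at most $64/\eps^2$ variables. The previous bound was $O(\log(1/\eps)/\eps^2)$, and linear functions already need $\Omega(1/\eps^2)$ variables \cite{FV16}.

\paragraph{Our techniques:}
As in \cite{FV15}, we control the spectrum through second derivatives. That work counts the variables whose derivative exceeds a threshold with noticeable probability, and each count costs a logarithm. We replace the counts by a single inequality, which over the uniform distribution reads $\sum_i\|\partial_if\|_r=O(r)$. We then use the monotonicity of $\partial_if\cdot|\partial_if|$ to bound squared second derivatives without any thresholds. These two facts give Theorem~\ref{thm:l2}.

Here is an informal account of the exponent $3/4$. Suppose $f$ has $k$ variables, each with derivative about $1/k$. Truncating the Fourier expansion at degree $d$ leaves an $\ell_2$ error of about $k^{-1/4}/d$. A second-order version of smoothing by noise leaves an $\ell_1$ error of about $\sqrt k/d^2$. The smaller of the two is largest at $k=d^{4/3}$, where it equals $d^{-4/3}$. The proof groups the variables by the size of their derivatives and treats each group with its own noise rate.

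A matching example should have a crease, like that of the hockey-stick function, at a constant fraction of all points, and each crease should involve about $k^{3/4}$ variables. We get such creases by adding up exponentially many convex functions of random subsets of the variables, with thresholds far in the tail. The sum behaves as required at typical points, but it is enormous elsewhere. The main step is to cut it down to the right range while keeping both the sign of its second derivatives and its values at typical points.

\paragraph{Learning:}
The bounds lead to the following algorithms.

\begin{theorem}\label{thm:learn2}
Submodular functions $f:\zo^n\to[0,1]$ can be PAC learned over the uniform distribution with $\ell_2$ error $\eps$ in time $2^{O(1/\eps^{4/5})}\cdot n^2\log n$, from $2^{O(1/\eps^{4/5})}\log n$ random examples.
\end{theorem}

The algorithm of \cite{FV15} has $\tilde O(1/\eps^{4/5})$ in the exponent, and the same paper shows that $2^{\Omega(1/\eps^{4/5})}$ examples are needed. So the exponent in Theorem~\ref{thm:learn2} is optimal up to a constant factor.

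\begin{theorem}\label{thm:learn1}
Submodular functions $f:\zo^n\to[0,1]$ can be learned with $\ell_1$ error $\eps$
\begin{enumerate}
\item agnostically, over any product distribution, in time $n^{O(1/\eps^{3/4})}$;
\item in the PAC model, over the uniform distribution, in time $2^{O(\log(1/\eps)/\eps^{3/4})}\cdot n^2\log n$.
\end{enumerate}
\end{theorem}

We complement this with a lower bound of $2^{\tilde\Omega(1/\eps^{3/4})}$ examples or value queries (Theorem~\ref{thm:queries}). The previous lower bound was $2^{\Omega(1/\eps^{2/3})}$ \cite{FKV13}.

\paragraph{Organization:}
Section~\ref{sec:prelim} fixes notation. The upper bounds are proved in Section~\ref{sec:l2} for $\ell_2$ and in Section~\ref{sec:lp} for $p<2$. Section~\ref{sec:apps} treats juntas and learning, and Section~\ref{sec:lower} contains the lower bounds.

\subsection{Related Work}

The closest work is \cite{FV15}. From it we take the use of second derivatives, the dyadic grouping of variables, and the first inequality of Lemma~\ref{lem:row}. Our Lemma~\ref{lem:sum} is a moment form of its count of large derivatives. That count rests on the boosting lemma of Goemans and Vondr\'ak \cite{GV06}. In its place we write a random set as a union of independent sparser sets, a device that goes back to Bollob\'as and Thomason \cite{BT87}.

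Feldman, Kothari and Vondr\'ak \cite{FKV17} obtained $\ell_1$ approximations by applying the noise operator $T$ and then truncating in $\ell_2$. This gives degree $O(\log(1/\eps)/\eps)$ for self-bounding functions, a class that contains the non-negative submodular ones. Pesenti, Slot and Wiedmer \cite{PSW26} prove bounds of this type in Gaussian space. We follow the same scheme, with the classical extrapolation $2T-T^2$ in place of $T$. The truncation step is what confines us to $p\le2$. Carrying it out directly in $\ell_p$ is closely related to the heat-smoothing conjecture of Mendel and Naor \cite{MN14,EI20}.

The idea of hiding a Boolean function in the crease of the hockey-stick function is from \cite{FKV13}. Our random family of thresholds is in the spirit of Talagrand's random DNF \cite{Tal96} and Nazarov's random polytope \cite{Naz03}. Balcan and Harvey \cite{BH18} combined expansion with truncation to build matroids that are hard to learn. Their hard distribution is supported on a sparse set, whereas ours has to be uniform. We also use the argument of Topkis \cite{Top78} that partial maximization preserves supermodularity.

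\section{Preliminaries}\label{sec:prelim}

We identify $x\in\zo^n$ with a subset of $[n]$, and write $|x|$ for its size and $x+i$ for $x\cup\{i\}$. Let $\partial_if(x)=f(x\cup\{i\})-f(x\setminus\{i\})$ and $\partial_{ij}f=\partial_i\partial_jf$. The function $f$ is \emph{submodular} if $\partial_{ij}f\le0$ for all $i\ne j$. Equivalently, each $\partial_if$ is non-increasing; equivalently, $f(x\cup y)+f(x\cap y)\le f(x)+f(y)$ for all $x,y$. It is \emph{supermodular} if $-f$ is submodular, and \emph{monotone} if $\partial_if\ge0$ for all $i$.

Norms and expectations refer to a product distribution with $\Pr[x_i=1]=\pi_i$. Deterministic coordinates can be fixed, so we assume $0<\pi_i<1$. Put $v_i=\pi_i(1-\pi_i)$ and $v(A)=\sum_{i\in A}v_i$. For the uniform distribution $v_i=1/4$. Implied constants are absolute unless a subscript says otherwise.

\smallskip\noindent{\bf Fourier analysis:}
The functions $\phi_S=\prod_{i\in S}(x_i-\pi_i)/\sqrt{v_i}$ form an orthonormal basis \cite{OD14}. We write $f=\sum_S\hat f(S)\phi_S$ and $W^{>d}(f)=\sum_{|S|>d}\hat f(S)^2$. The \emph{weight} of a family of sets is the sum of $\hat f(S)^2$ over the family. For $J\subseteq[n]$, the function $f_J=\sum_{S\subseteq J}\hat f(S)\phi_S$ is the average of $f$ over the coordinates outside $J$. It is the function of the variables in $J$ that is closest to $f$ in $\ell_2$, and it inherits the range and the submodularity of $f$.

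Let $E_i$ average over coordinate $i$, and let $D_i=I-E_i$. Then $D_if=(x_i-\pi_i)\partial_if$, and $D_i$ is the orthogonal projection onto the span of the $\phi_S$ with $i\in S$. Since $\E|x_i-\pi_i|=2v_i$, for $i\ne j$ we have
\begin{equation}\label{eq:D}
\begin{aligned}
\|D_if\|_1&=2v_i\|\partial_if\|_1,&\qquad\|D_iD_jf\|_1&=4v_iv_j\|\partial_{ij}f\|_1,\\
\|D_if\|_2^2&=v_i\|\partial_if\|_2^2,&\qquad\|D_iD_jf\|_2^2&=v_iv_j\|\partial_{ij}f\|_2^2.
\end{aligned}
\end{equation}

\section{Degree $O(1/\eps^{4/5})$ approximation in $\ell_2$}\label{sec:l2}

In this section and the next, $f:\zo^n\to[0,1]$ is submodular. We begin by showing that the norms of its derivatives are summable.

\begin{lemma}\label{lem:sum}
For every integer $r\ge1$, $\ \sum_{i=1}^nv_i\|\partial_if\|_r\le2r$.
\end{lemma}

\begin{proof}
Let $\gamma_i=\max\{\partial_if,0\}$, a non-negative and non-increasing function. For a point $z$, let $L=\{i\in z:\partial_if(z)>0\}$. Add the elements of $L$ to the empty set one at a time. By submodularity, adding $i$ gains at least $\partial_if(z)$. Hence
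\begin{equation}\label{eq:greedy}
\sum_iz_i\gamma_i(z)\le f(L)-f(\emptyset)\le1 .
\end{equation}

Now let $z$ have independent coordinates with means $\pi_i'=1-(1-\pi_i)^{1/r}\ge\pi_i/r$. The union $x$ of $r$ independent copies $z^1,\dots,z^r$ of $z$ has the original distribution, and $\gamma_i(x)^r\le\gamma_i(z^1)\cdots\gamma_i(z^r)$. Taking expectations gives $\|\gamma_i\|_r\le\E[\gamma_i(z)]$. Since $z_i$ and $\gamma_i(z)$ are independent, \eqref{eq:greedy} yields
\[
\sum_i\pi_i\|\gamma_i\|_r\le r\sum_i\pi_i'\,\E[\gamma_i(z)]=r\,\E\Big[\sum_iz_i\gamma_i(z)\Big]\le r .
\]
The same argument for the submodular function $f([n]\setminus x)$ and the means $1-\pi_i$ shows that $\sum_i(1-\pi_i)\|\max\{-\partial_if,0\}\|_r\le r$. Add the two bounds and use $v_i\le\min\{\pi_i,1-\pi_i\}$.
\end{proof}

Next we bound the interaction of one variable with a set of variables. The sums below include the term $j=i$ when $i\in A$.

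\begin{lemma}\label{lem:row}
Let $m\ge1$ and $v(A)\le m$. For every $i$,
\[
\sum_{j\in A}\|D_iD_jf\|_1\le6\sqrt m\,v_i\|\partial_if\|_2,\qquad
\sum_{j\in A}\|D_iD_jf\|_2^2\le4\sqrt m\,v_i\|\partial_if\|_2\|\partial_if\|_4 .
\]
\end{lemma}

\begin{proof}
Let $Y=\sum_{j\in A\setminus\{i\}}(x_j-\pi_j)$. Then $\E[Y^2]\le m$ and $\E[Y^4]\le3m^2+m\le4m^2$. Every function $h$ satisfies $\E[(x_j-\pi_j)h]=v_j\E[\partial_jh]$. So if $h$ is non-increasing, then
\[
\sum_{j\in A\setminus\{i\}}v_j\|\partial_jh\|_1=-\E[Yh].
\]
Let $\gamma=\partial_if$. Taking $h=\gamma$ gives $\sum_{j\in A\setminus\{i\}}v_j\|\partial_{ij}f\|_1\le\sqrt m\,\|\gamma\|_2$.

The function $h=\gamma|\gamma|$ is also non-increasing. For reals $a\ge b$ we have $(a-b)^2\le2(a|a|-b|b|)$, and so $(\partial_j\gamma)^2\le2|\partial_jh|$ pointwise. By H\"older's inequality,
\[
\sum_{j\in A\setminus\{i\}}v_j\|\partial_{ij}f\|_2^2\le2\,\E[|Y|\gamma^2]\le2\|Y\|_4\|\gamma\|_2\|\gamma\|_4\le2\sqrt{2m}\,\|\gamma\|_2\|\gamma\|_4 .
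\]
Now apply \eqref{eq:D}. The term $j=i$ adds $2v_i\|\gamma\|_1$ to the first sum and $v_i\|\gamma\|_2^2$ to the second.
\end{proof}

We group the variables by the size of their derivatives. For $k\ge0$ let
\[
A_k=\{i:2^{-k-1}<\|\partial_if\|_2\le2^{-k}\},\qquad H_k=A_0\cup\dots\cup A_k,\qquad L_k=[n]\setminus H_k .
\]
The function $f$ does not depend on the variables that lie in no $A_k$. Lemma~\ref{lem:sum} with $r=2$ gives
\begin{equation}\label{eq:size}
v(H_k)\le8\cdot2^k .
\end{equation}

\begin{lemma}\label{lem:blocks}
For $0\le l\le k$,
\begin{align}
\sum_{i\in A_k}\sum_{j\in A_l}\|D_iD_jf\|_1&\le100\cdot2^{l/2},\label{eq:b1}\\
\sum_S|S\cap A_k|\,|S\cap A_l|\,\hat f(S)^2&\le100\cdot2^{l/2-k},\label{eq:b2}\\
\sum_S|S\cap L_k|^2\,\hat f(S)^2&=O(2^{-k/2}).\label{eq:light}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:row} with $A=A_l$ and $m=8\cdot2^l$, and sum over $i\in A_k$. Since $\sum_iv_i\|\partial_if\|_2\le4$, we get \eqref{eq:b1}. The left side of \eqref{eq:b2} equals $\sum_{i\in A_k,j\in A_l}\|D_iD_jf\|_2^2$. Here we use $\|\partial_if\|_2\le2^{-k}$ for $i\in A_k$, together with $\sum_iv_i\|\partial_if\|_4\le8$. Finally, by \eqref{eq:b2} the left side of \eqref{eq:light} is at most $200\sum_{a>k}\sum_{b\le a}2^{b/2-a}=O(2^{-k/2})$.
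\end{proof}

It remains to handle the variables in $H_k$. Over the uniform distribution there are at most $32\cdot2^k$ of them. Over a very biased distribution there can be many more, but the spectrum rarely uses many at once.

\begin{lemma}\label{lem:heavy}
Let $m=2^k$. The sets $S$ with $|S\cap H_k|>80m$ have weight at most $e^{-m}$.
\end{lemma}

\begin{proof}
Let $g=\prod_{i\in H_k}(I+D_i)f$, so that $\hat g(S)=2^{|S\cap H_k|}\hat f(S)$. At the point $x$, the operator $I+D_i$ combines two values with coefficients $1+|x_i-\pi_i|$ and $-|x_i-\pi_i|$. As $|f|\le1$, it follows that $|g(x)|\le\prod_{i\in H_k}(1+2|x_i-\pi_i|)$. By \eqref{eq:size},
\[
\sum_S4^{|S\cap H_k|}\hat f(S)^2=\|g\|_2^2\le\prod_{i\in H_k}(1+12v_i)\le e^{96m}.
\]
The claim follows because $4^{-80}e^{96}<e^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l2}]
Let $m=2^k$. A set with $|S|>81m$ has $|S\cap H_k|>80m$ or $|S\cap L_k|>m$. By Lemma~\ref{lem:heavy} and \eqref{eq:light},
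\[
W^{>81m}(f)\le e^{-m}+O(m^{-1/2})/m^2=O(m^{-5/2}).
\]
For $d\ge81$, take the largest $k$ with $81\cdot2^k\le d$. For smaller $d$, use $W^{>d}(f)\le1$.
\end{proof}

\section{Degree $O(1/\eps^{3/4})$ approximation in $\ell_1$}\label{sec:lp}

We treat all $p\in[1,2)$ together. Given noise rates $t_k\ge0$, define
\[
T_k=\prod_{i\in A_k}\big(I-(1-e^{-t_k})D_i\big),\qquad T=\prod_kT_k,\qquad g=(2T-T^2)f .
\]
Each factor of $T_k$ is a convex combination of $I$ and $E_i$, and hence a contraction in every $\ell_p$. All these operators commute with each other and with the $D_i$. We have $T_k\phi_S=e^{-t_k|S\cap A_k|}\phi_S$. Therefore
\begin{equation}\label{eq:damp}
|\hat g(S)|\le\min\{1,2e^{-\tau(S)}\}\,|\hat f(S)|,\qquad\text{where }\tau(S)=\sum_kt_k|S\cap A_k| .
\end{equation}
We first show that $g$ is close to $f$, and then truncate the expansion of $g$.

\begin{lemma}\label{lem:smooth}
For $1\le p\le2$, $\ \displaystyle\|f-g\|_p\le200\sum_{0\le l\le k}\big(t_kt_l\,2^{l/2-(p-1)k}\big)^{1/p}$.
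\end{lemma}

\begin{proof}
Fix $l\le k$ and let $h_{kl}=(I-T_k)(I-T_l)f$. Telescoping the product that defines $T_k$ gives $I-T_k=(1-e^{-t_k})\sum_{i\in A_k}U_iD_i$, where each $U_i$ is a partial product and so a contraction. By \eqref{eq:b1},
\[
\|h_{kl}\|_1\le100\,t_kt_l\,2^{l/2}.
\]
Since $(1-e^{-u})^2\le u$ for $u\ge0$, Parseval's identity and \eqref{eq:b2} give
\[
\|h_{kl}\|_2^2\le100\,t_kt_l\,2^{l/2-k}.
\]
By H\"older's inequality, $\|h_{kl}\|_p^p\le\|h_{kl}\|_1^{2-p}\|h_{kl}\|_2^{2(p-1)}\le100\,t_kt_l\,2^{l/2-(p-1)k}$.

Finally, $f-g=(I-T)^2f$ and $I-T=\sum_kT_0\cdots T_{k-1}(I-T_k)$. Hence $\|f-g\|_p\le2\sum_{l\le k}\|h_{kl}\|_p$.
\end{proof}

\begin{theorem}\label{thm:small-p}
For $1\le p<3/2$, $\ \adeg{p}(f)=O_p(1/\eps^{3/4})$.
\end{theorem}

\begin{proof}
Let $\kappa\ge1$ be an integer, $d=2^{3\kappa/4}$ and $\delta=(3-2p)/8\in(0,1/8]$. For $0\le a\le\kappa$ put
\[
t_{\kappa-a}=2^{\delta a}/d,\qquad d_{\kappa-a}=2^{-\delta a/2}\,d,
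\]
and put $t_k=0$ for $k>\kappa$. For $k=\kappa-a$ and $l=k-c$ with $a,c\ge0$ and $l\ge0$,
\[
t_kt_l\,2^{l/2-(p-1)k}=2^{-\kappa p}\cdot2^{-2\delta a}\cdot2^{-(1/2-\delta)c}.
\]
So Lemma~\ref{lem:smooth} gives $\|f-g\|_p=O_p(2^{-\kappa})$.

Let $P$ consist of the terms $\hat g(S)\phi_S$ for which $|S\cap L_\kappa|\le d$ and $|S\cap A_k|\le d_k$ for all $k\le\kappa$. Its degree is at most $d+\sum_kd_k=O_p(d)$. By \eqref{eq:damp}, \eqref{eq:light} and the case $l=k$ of \eqref{eq:b2},
\begin{align*}
\|g-P\|_2^2&\le\frac{O(2^{-\kappa/2})}{d^2}+\sum_{k\le\kappa}4e^{-2t_kd_k}\cdot\frac{100\cdot2^{-k/2}}{d_k^2}\\
&\le2^{-2\kappa}\Big(O(1)+400\sum_{a\ge0}2^{(1/2+\delta)a}\exp\big(-2\cdot2^{\delta a/2}\big)\Big)=O_p(2^{-2\kappa}).
\end{align*}
As $p\le2$, we conclude that $\|f-P\|_p=O_p(2^{-\kappa})$. This is at most $\eps$ for some $\kappa$ with $2^\kappa=O_p(1/\eps)$, and then $d=O_p(1/\eps^{3/4})$.
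\end{proof}

The case $p=1$ is the upper bound of Theorem~\ref{thm:l1}. For $p\ge3/2$, the largest terms in Lemma~\ref{lem:smooth} come from the other end of the range of scales.

\begin{theorem}\label{thm:large-p}
For $3/2\le p<2$, $\ \adeg{p}(f)=O(\eps^{-2p/(2p+1)}\log^2(1/\eps))$.
\end{theorem}

\begin{proof}
Let $m=2^\kappa$ with $\kappa\ge1$. Put $t_k=1/m$ for $\kappa<k\le2\kappa$, and $t_k=0$ otherwise. Summing first over $l$ in Lemma~\ref{lem:smooth},
\[
\|f-g\|_p\le\sum_{\kappa<k\le2\kappa}O\Big(\big(m^{-2}\,2^{(3/2-p)k}\big)^{1/p}\Big)=O\big(\kappa\,m^{-1-1/(2p)}\big).
\]
Let $P$ consist of the terms $\hat g(S)\phi_S$ for which
\[
|S\cap H_\kappa|\le80m,\qquad|S\cap(H_{2\kappa}\setminus H_\kappa)|\le2\kappa m,\qquad|S\cap L_{2\kappa}|\le m .
\]
By \eqref{eq:damp}, Lemma~\ref{lem:heavy} and \eqref{eq:light}, $\|g-P\|_2^2\le e^{-m}+4e^{-4\kappa}+O(m^{-3})=O(m^{-3})$. Thus $P$ has degree $O(\kappa m)$ and $\ell_p$ error $O(\kappa\,m^{-1-1/(2p)})$. The error is at most $\eps$ for some $m=O(\eps^{-2p/(2p+1)}\log(1/\eps))$.
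\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Approximation by juntas}

\begin{corollary}
For every submodular $f:\zo^n\to[0,1]$ there is a set $J$ with $v(J)\le16/\eps^2$ and $\|f-f_J\|_2\le\eps$. Over the uniform distribution, $|J|\le64/\eps^2$.
\end{corollary}

\begin{proof}
Let $J=\{i:\|\partial_if\|_2>\eps^2/4\}$. By Lemma~\ref{lem:sum}, $\sum_iv_i\|\partial_if\|_2\le4$. Hence $v(J)\le16/\eps^2$, and $\|f-f_J\|_2^2\le\sum_{i\notin J}v_i\|\partial_if\|_2^2\le\eps^2$.
\end{proof}

\subsection{Applications to learning}

A PAC learner receives independent examples $(x,f(x))$. With probability at least $2/3$ it must output a function within $\eps$ of $f$. An agnostic learner receives examples $(x,y)$ with arbitrary labels $y\in[0,1]$. With the same probability it must output $h$ such that $\E|h(x)-y|\le\eps+\inf_f\E|f(x)-y|$, where $f$ ranges over the class. We use two known results.

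\begin{lemma}[{\cite[Section 5.2]{FV15}}]\label{lem:find}
There is an algorithm that, given $\poly(1/\eps)\log n$ uniform examples of a submodular $f:\zo^n\to[0,1]$, runs in time $\poly(1/\eps)\,n^2\log n$ and with probability at least $5/6$ finds a set $J$ of size $\poly(1/\eps)$ such that $\|f-f_J\|_2\le\eps$.
\end{lemma}

\begin{lemma}[$\ell_1$ regression \cite{KKMS08}; see \cite{CKKL12,FKV13} for real labels]\label{lem:reg}
Given examples from any distribution on $\zo^n\times[0,1]$, one can find in time $\poly(n^d,1/\eps)$, with probability at least $5/6$, a function $h$ such that $\E|h(x)-y|\le\eps+\min_{\deg P\le d}\E|P(x)-y|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:learn1}]
The first part follows from Theorem~\ref{thm:small-p} and Lemma~\ref{lem:reg}. For the second, find $J$ by Lemma~\ref{lem:find}. The function $f_J$ is submodular, so $f$ is within $2\eps$ in $\ell_1$ of a polynomial of degree $O(1/\eps^{3/4})$ in the variables of $J$. Run the regression on these variables, and rescale $\eps$.
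\end{proof}

The same argument in $\ell_2$ would leave a factor of $\log(1/\eps)$ in the exponent. To avoid it, we show that only $2^{O(1/\eps^{4/5})}$ Fourier coefficients matter, and that a short list containing them can be computed from examples.

\begin{proof}[Proof of Theorem~\ref{thm:learn2}]
We may assume that $\eps$ is below a small constant, and it suffices to reach error $O(\eps)$. Let $m=2^\kappa$ be the least power of two that is at least $\eps^{-4/5}$. Find $J$ by Lemma~\ref{lem:find}, so that $|J|=m^{O(1)}$. We learn $g=f_J$. Its coefficients are coefficients of $f$, so they can be estimated from examples. The sets $A_k,H_k,L_k$ below are those of $g$, and $|H_k|\le32\cdot2^k$.

Let $j_0=\lfloor\kappa/10\rfloor$. Call $S\subseteq J$ \emph{light} if
\[
|S\cap A_{\kappa+j}|\le m2^{-j/8}\quad\text{for }1\le j\le j_0,\qquad\text{and}\qquad|S\cap L_{\kappa+j_0}|\le m2^{-j_0/4}.
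\]
By \eqref{eq:b2} and \eqref{eq:light}, the sets that are not light have weight $O(m^{-5/2})(1+\sum_j2^{-j/4})=O(\eps^2)$.

We first locate the sets $H_k$ approximately. Let $d=\lceil m^{0.9}\rceil$. Estimate the $2^{o(m)}$ coefficients of $g$ of degree at most $d$ to within $2^{-m}$, and let $Q$ be the resulting polynomial. Theorem~\ref{thm:l2} implies $\sum_{|S|>d}|S|\hat g(S)^2=O(d^{-3/2})$. Therefore
\[
\sum_i\big(\|\partial_ig\|_2-\|\partial_iQ\|_2\big)^2\le4\sum_S|S|\big(\hat g(S)-\hat Q(S)\big)^2=O(m^{-4/3}).
\]
For $0\le j\le j_0$ let $U_j=\{i\in J:\|\partial_iQ\|_2>2^{-j-2}/m\}$. Every $i$ in $H_{\kappa+j}\setminus U_j$ or in $U_j\setminus H_{\kappa+j+2}$ contributes at least $(2^{-j-3}/m)^2$ to the sum on the left. So both of these sets have size $O(4^jm^{2/3})=O(m^{0.9})$. In particular $|U_j|=O(2^jm)$.

Let $\cF$ be the family of all unions $S_0\cup S_1\cup\dots\cup S_{j_0}\cup S'$ in which $S_j\subseteq U_j$ for all $j$, $|S_j|\le m2^{-j/8}$ for $j\ge1$, and $S'$ consists of at most $m^{0.99}$ elements of $J$. Every light set $S$ belongs to $\cF$. Indeed, take $S_0=S\cap U_0$ and $S_j=S\cap A_{\kappa+j}\cap U_j$; this leaves at most $O(\kappa m^{0.9})+m2^{-j_0/4}\le m^{0.99}$ elements for $S'$.

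An $N$-element set has at most $(eN/u)^u$ subsets of size at most $u\le N$. Hence the logarithm of the number of choices is
\[
O(m)+\sum_{j\ge1}O\big(j\,2^{-j/8}m\big)+O(m^{0.99}\log m)=O(m),
\]
and $\cF$ can be listed in time $2^{O(m)}$. Estimate $\hat g(S)$ for each $S\in\cF$ to within $\eps/\sqrt{|\cF|}$, and output the resulting polynomial. Its distance from $f$ is $O(\eps)$. By Hoeffding's inequality, $2^{O(m)}$ examples make both rounds of estimates accurate with probability at least $5/6$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section the distribution is uniform and there are $2n$ variables, grouped into $n$ \emph{pairs} $\{2c-1,2c\}$. We assume throughout that $n$ is sufficiently large. A \emph{fiber} is a maximal set of points on which every pair sum $x_{2c-1}+x_{2c}$ is constant. A pair is \emph{split} if its sum is $1$. If $B$ is a union of pairs, then $|x\cap B|$ is constant on each fiber.

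\subsection{Creases, and the range $p\ge3/2$}

A crease in a convex function leaves room for an arbitrary Boolean function, as observed in \cite{FKV13}.

\begin{lemma}\label{lem:crease}
Let $\theta:\mathbb Z\to\R$ be convex with $\theta(1)-2\theta(0)+\theta(-1)\ge2$. Let $u(x)=|x\cap B|-b$ for a set $B$ and an integer $b$, and let $\sigma$ be any $\zo$-valued function of $x\cap B$. Then $\theta(u(x))+\sigma(x)\one[u(x)=0]$ is supermodular.
\end{lemma}

\begin{proof}
Consider the points $x,x+i,x+j,x+i+j$ with distinct $i,j\notin x$. The second difference vanishes unless $i,j\in B$. In that case $u$ takes the values $a,a+1,a+1,a+2$ for some $a$. If $a\ne-1$, both summands contribute a non-negative amount. If $a=-1$, the first contributes at least $2$ and the second at least $-2$.
\end{proof}

For a union of pairs $B$, let $\sigma^*_B(x)=1$ if an even number of the pairs in $B$ have the value $(1,0)$ in $x$, and let $\sigma_B^*(x)=0$ otherwise.

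\begin{lemma}\label{lem:fiber}
Suppose that on some fiber $f$ equals a constant minus $\eta\sum_B\sigma^*_B$, where $\eta>0$ and the sum is over a list of unions of pairs. If one of these contains at least $d$ split pairs, then for every polynomial $P$ of degree less than $d$, the average of $|f-P|$ over the fiber is at least $\eta/2$.
\end{lemma}

\begin{proof}
Parametrize the fiber by a Boolean cube, setting $(x_{2c-1},x_{2c})=(\omega_c,1-\omega_c)$ for each split pair $c$. On this cube $P$ has degree less than $d$. Also $\sigma_B^*=(1+\chi_B)/2$, where $\chi_B$ is the $\pm1$-valued parity of the $\omega_c$ over the split pairs in $B$. All these parities enter $f$ with the same sign, so they cannot cancel. Hence $f-P$ has a Fourier coefficient of absolute value at least $\eta/2$.
\end{proof}

As a warm-up, a single crease gives the lower bound in the last two rows of Figure~\ref{fig:table}.

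\begin{theorem}
For $1\le p\le2$ and all sufficiently small $\eps$, some monotone submodular function with range in $[0,1]$ has $\adeg{p}(f)=\Omega(\eps^{-2p/(2p+1)})$.
\end{theorem}

\begin{proof}
Let $f(x)=\frac1{2n}\big(2\min\{|x|,n\}-\sigma^*_{[2n]}(x)\one[|x|=n]\big)$. It is monotone and has range in $[0,1]$. It is submodular by Lemma~\ref{lem:crease} with $\theta(u)=2\max\{u,0\}$. The fibers with $|x|=n$ and at least $n/3$ split pairs have total measure $\binom{2n}n4^{-n}-e^{-\Omega(n)}=\Omega(n^{-1/2})$. By Lemma~\ref{lem:fiber} and Jensen's inequality, every $P$ of degree less than $n/3$ has $\|f-P\|_p=\Omega(n^{-1-1/(2p)})$. This exceeds $\eps$ for some $n=\Theta(\eps^{-2p/(2p+1)})$.
\end{proof}

\subsection{Creases at a constant fraction of the points}

We turn to $\ell_1$. The parameters are
\[
\Lambda=\ln n,\qquad q=\sqrt\Lambda\,n^{-1/4},\qquad w=q\sqrt n,\qquad s=qn=\sqrt\Lambda\,n^{3/4}.
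\]
We will use the identities $qw=\Lambda$, $\ w^2=\Lambda\sqrt n$, $\ s/w=\sqrt n$ and $\sqrt n/w=1/q=w/\Lambda$. Define
\[
\theta(u)=\begin{cases}w\,e^{2u/w}&\text{if }u\le0,\\ w+4u&\text{if }u\ge0,\end{cases}\qquad\qquad\rho(u)=\min\{1,e^{2u/w}\}.
\]
The function $\theta$ is positive, increasing and convex, and its slope jumps from $2$ to $4$ at zero. So Lemma~\ref{lem:crease} applies to it. Note also that $w\rho\le\theta$.

A \emph{term} is a union of pairs $B$ together with an integer threshold $b_B$. We denote the term by $B$ and write $u_B(x)=|x\cap B|-b_B$. The next lemma provides the terms that we will add up.

\begin{lemma}\label{lem:family}
There are absolute constants $c_0>0$ and $C_0\ge1$, a list $\cB$ of at most $e^{w/3}$ terms, and a union of fibers $\Omega$ of measure at least $c_0$, with the following properties. Every set of variables $R$ with $|R|\le\sqrt n/100$ satisfies
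\begin{equation}\label{eq:expand}
\sum_{B\in\cB:\ |B\cap R|>w}|B\cap R|\le6\Lambda|R| .
\end{equation}
Every $x\in\Omega$ satisfies $\big||x|-n\big|\le3\sqrt n$ and:
\begin{enumerate}
\item[(a)] $\sum_{B\in\cB}\big(\theta(u_B(x))+\one[u_B(x)=0]\big)\le C_0\Lambda\sqrt n$;
\item[(b)] $\sum_{B\in\cB:\ i\in B}\rho(u_B(x))\le C_0\Lambda$ for every variable $i$;
\item[(c)] some $B\in\cB$ has $u_B(x)=0$ and contains at least $s/3$ split pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=1/w$ and $b_*=\lceil s+5\sqrt n\rceil$. A random term is drawn as follows. Each pair is put in $B$ independently with probability $q$. Independently, $b_B=b_*-\Gamma$, where $\Pr[\Gamma=k]=(1-e^{-\lambda})e^{-\lambda k}$ for $k=0,1,2,\dots$. Put
\[
m(n_1,n_2)=(1-q+qe^\lambda)^{n_1}(1-q+qe^{2\lambda})^{n_2},\qquad m_*=m(n/2,n/4),\qquad p_*=(1-e^{-\lambda})e^{-\lambda b_*}m_* .
\]
The list $\cB$ consists of $N=\lceil1/p_*\rceil$ independent random terms.

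For $0\le z\le1$ we have $qz\le\ln(1-q+qe^z)\le q(z+z^2)$. Hence $\lambda s\le\ln m_*\le\lambda s+2/q$. Also $5/q\le\lambda(b_*-s)\le6/q$. It follows that $1\le1/p_*\le2we^{6/q}$. Since $1/q=w/\Lambda$, we get $1\le Np_*\le2$ and $N\le e^{w/3}$.

\smallskip\noindent\emph{Expansion.}
Fix a set of $k$ pairs, where $1\le k\le\sqrt n/100$, and let $Y_B$ count those contained in $B$. Then $\E[e^{2Y_B}]\le\exp((e^2-1)qk)\le e^{w/10}$. Hence
\[
\E\big[\exp(Y_B\one[Y_B>w/2])\big]\le1+e^{-w/2}\,\E[e^{2Y_B}]\le1+e^{-2w/5}.
\]
The product of $N$ such factors is at most $e$. By Markov's inequality, $\sum_BY_B\one[Y_B>w/2]>3\Lambda k$ has probability at most $e\,n^{-3k}$. There are at most $n^k$ sets of $k$ pairs, so with probability $1-o(1)$ this happens for none of them, for any $k$. Now take the pairs that meet $R$. There are at most $|R|$ of them and $|B\cap R|\le2Y_B$, so \eqref{eq:expand} follows.

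\smallskip\noindent\emph{One term at a typical point.}
Let $n_1$ and $n_2$ be the numbers of pairs of $x$ with sum $1$ and $2$. Call $x$ \emph{typical} if $|n_1-n/2|\le\sqrt n$ and $|n_2-n/4|\le\sqrt n$. By Chebyshev's inequality, at least half of all points are typical. Typical points satisfy $\big||x|-n\big|\le3\sqrt n$.

Fix a typical $x$, and let $X=|x\cap B|$ for a random term $B$. Then $\E[e^{\lambda X}]=m(n_1,n_2)$. This lies between $e^{-4}m_*$ and $e^4m_*$, because $\sqrt n\,q(3\lambda+5\lambda^2)\le4$.

Let $\Pr_\lambda$ be the law of the set $B$ reweighted in proportion to $e^{\lambda X}$. Under $\Pr_\lambda$ the pairs are still chosen independently, each with a probability in $[q,qe^{2\lambda}]$. So $X$ has mean at most $e^{2\lambda}(s+3w)\le s+4\sqrt n$ and variance $O(s)=o(n)$. The number of split pairs in $B$ has mean at least $s/2-w$ and variance $O(s)$. By Chebyshev's inequality, with $\Pr_\lambda$-probability at least $1/2$ we have both that $X\le b_*$ and that $B$ contains at least $s/3$ split pairs.

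For every integer $a$, the choice of $\Gamma$ gives
\[
\Pr[u_B(x)=a\mid\text{the set }B]=(1-e^{-\lambda})\,e^{-\lambda(a+b_*-X)}\,\one[X\le a+b_*].
\]
Averaging over the set $B$, we obtain for every $a$ and every variable $i$
\begin{align}
\Pr[u_B(x)=a]&\le e^4p_*e^{-a/w},\label{eq:p1}\\
\Pr[u_B(x)=a\text{ and }i\in B]&\le2e^4q\,p_*e^{-a/w},\label{eq:p2}\\
\Pr[u_B(x)=0\text{ and $B$ contains at least $s/3$ split pairs}]&\ge e^{-4}p_*/2.\label{eq:p3}
\end{align}

\smallskip\noindent\emph{The whole list at a typical point.}
By \eqref{eq:p3} and $Np_*\ge1$, property (c) holds with probability at least $\beta=1-\exp(-e^{-4}/2)$.

We have $\sum_a(\theta(a)+\one[a=0])e^{-a/w}=O(w^2)$. By \eqref{eq:p1} and $Np_*\le2$, the sum in (a) has mean $O(w^2)=O(\Lambda\sqrt n)$. For large $C_0$, Markov's inequality shows that (a) fails with probability at most $\beta/4$.

We have $\sum_a\rho(a)e^{-a/w}=O(w)$. By \eqref{eq:p2}, the sum in (b) has mean $O(qw)=O(\Lambda)$. It is a sum of independent variables with values in $[0,1]$. For large $C_0$, the Chernoff bound shows that it exceeds $C_0\Lambda$ with probability at most $n^{-2}$. So (b) holds for all $i$ with probability $1-o(1)$.

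Thus, for each typical $x$, with probability at least $\beta/2$ the list satisfies \eqref{eq:expand} and $x$ satisfies (a)--(c). By averaging, some list satisfies \eqref{eq:expand} and has (a)--(c) at a set of typical points of measure at least $\beta/4$. Let $\Omega$ be the set of all such points. The conditions on $x$ depend only on the pair sums, so $\Omega$ is a union of fibers.
\end{proof}

Fix $\cB$ and $\Omega$. For each term let $\sigma_B$ be an arbitrary $\zo$-valued function of $x\cap B$, and define
\[
G(x)=\sum_{B\in\cB}\Big(\theta(u_B(x))+\sigma_B(x)\one[u_B(x)=0]\Big).
\]
The function $G$ is non-negative and monotone, and it is supermodular by Lemma~\ref{lem:crease}. It can be exponentially large, but its growth over short distances is under control.

\begin{lemma}\label{lem:growth}
Let $|R|\le\sqrt n/100$. Then
\begin{align}
G(x\cup R)&\le31\,G(x)+24\Lambda|R|&&\text{for every }x,\label{eq:g1}\\
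G(x\cup R)&\le G(x)+54\,C_0\Lambda|R|&&\text{for every }x\in\Omega.\label{eq:g2}
\end{align}
\end{lemma}

\begin{proof}
When $u_B$ rises from $a$ to $a+1$, the summand of $B$ grows by at most $4\rho(a+1)\le4$. By \eqref{eq:expand}, the terms with $|B\cap R|>w$ together grow by at most $24\Lambda|R|$. Any other term grows by at most
\[
4|B\cap R|\,\rho(u_B(x)+w)\le4e^2|B\cap R|\,\rho(u_B(x))\le30|B\cap R|\,\rho(u_B(x)).
\]
This is at most $30w\rho(u_B(x))\le30\,\theta(u_B(x))$, which gives \eqref{eq:g1}. If $x\in\Omega$, then (b) gives $\sum_B|B\cap R|\rho(u_B(x))\le C_0\Lambda|R|$, and \eqref{eq:g2} follows.
\end{proof}

We now cut $G$ down without changing it on $\Omega$. The first step bounds its values and its derivatives, at the cost of a small violation of supermodularity. Let
\[
M=C_0\Lambda\sqrt n,\qquad K=10^6C_0\Lambda,\qquad r=\lfloor\sqrt n/200\rfloor .
\]

\begin{lemma}\label{lem:cap}
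There is a function $g:\zo^{2n}\to[0,2M]$ such that $g=G$ on $\Omega$, $\ 0\le\partial_ig\le K$ for all $i$, and $\partial_{ij}g\ge-K^2/M$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Call $z$ \emph{feasible} for $x$ if $z\supseteq x$ and $|z|-|x|\le r$, and define
\[
\tilde G(x)=\max\big\{G(z)-K(|z|-|x|):z\text{ feasible for }x\big\}.
\]
Clearly $\tilde G\ge G\ge0$. If $z$ is feasible for $x$, then $z+i$ is feasible for $x+i$ with no larger penalty, so $\tilde G$ is monotone. On $\Omega$ we have $\tilde G=G\le M$, by \eqref{eq:g2} and (a).

Suppose that $\tilde G(x)\le2M$, and let $i,j\notin x$ be distinct. Let $z_1$ attain the maximum for $x+i$, and put $k_1=|z_1|-|x+i|$. Since $|z_1\setminus x|\le r+1$, we may apply \eqref{eq:g1} at $x$:
\[
0\le G(z_1)-Kk_1\le62M+24\Lambda(k_1+1)-Kk_1 .
\]
Hence $k_1\le130M/K\le r/2$. The same holds for a maximizer $z_2$ for $x+j$ and $k_2=|z_2|-|x+j|$. So the constraint on the radius has room to spare, and this has two consequences.

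First, $z_1$ is feasible for $x$, which gives $\tilde G(x+i)\le\tilde G(x)+K$. The same holds for $j$.

Second, $z_1\cup z_2\supseteq x+i+j$ and $z_1\cap z_2\supseteq x$, and the two excesses in size add up to $k_1+k_2\le r$. So both sets are feasible. By supermodularity of $G$,
\begin{equation}\label{eq:local}
\tilde G(x+i+j)+\tilde G(x)\ge G(z_1\cup z_2)+G(z_1\cap z_2)-K(k_1+k_2)\ge\tilde G(x+i)+\tilde G(x+j).
\end{equation}

Let $\Phi(0)=0$, and let $\Phi'$ equal $1$ on $[0,M]$, decrease linearly to $0$ on $[M,2M]$, and vanish afterwards. Put $g=\Phi(\tilde G)$. Then $0\le g\le2M$, and $g=G$ on $\Omega$.

If $\tilde G(x)>2M$, then $g$ is constant on all supersets of $x$, so its differences at $x$ vanish. Otherwise, write $y=\tilde G(x)$, $\ y+a=\tilde G(x+i)$ and $y+b=\tilde G(x+j)$, where $a,b\in[0,K]$. Then $0\le\partial_ig(x)\le K$. As $\Phi$ is non-decreasing and $\Phi'$ is $(1/M)$-Lipschitz, \eqref{eq:local} gives
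\[
\partial_{ij}g(x)\ge\Phi(y+a+b)-\Phi(y+a)-\Phi(y+b)+\Phi(y)\ge-ab/M\ge-K^2/M .\qedhere
\]
\end{proof}

The violation is $K^2/M=O(\Lambda/\sqrt n)$. The second step confines it to the $O(\sqrt n)$ middle layers, where a concave function of $|x|$ can absorb it.

\begin{lemma}\label{lem:embed}
There is a number $Z=\Theta(n\Lambda)$ such that, for every choice of $\sigma=(\sigma_B)_{B\in\cB}$, there is a monotone submodular function $f_\sigma:\zo^{2n}\to[0,1]$ with the following properties.
\begin{enumerate}
\item On each fiber in $\Omega$, $f_\sigma$ equals a constant independent of $\sigma$, minus $\frac1Z\sum_{B:\,u_B=0}\sigma_B$.
\item For each $x$, the value $f_\sigma(x)$ takes at most $8^n$ different values as $\sigma$ varies.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth $\psi:\R\to[0,1]$ that equals $1$ on $[-3,3]$ and vanishes outside $[-4,4]$. Let $\psi_k=\psi((k-n)/\sqrt n)$ and $h(x)=\psi_{|x|}\,g(x)$, with $g$ from Lemma~\ref{lem:cap}. Then $h=G$ on $\Omega$. The first differences of $\psi_k$ are $O(1/\sqrt n)$ and its second differences are $O(1/n)$. For $|x|=k$ and distinct $i,j\notin x$,
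\begin{align*}
\partial_ih(x)&=\psi_{k+1}\,\partial_ig(x)+(\psi_{k+1}-\psi_k)\,g(x),\\
\partial_{ij}h(x)&=\psi_{k+2}\,\partial_{ij}g(x)+(\psi_{k+2}-\psi_{k+1})\big(\partial_ig(x)+\partial_jg(x)\big)+(\psi_{k+2}-2\psi_{k+1}+\psi_k)\,g(x).
\end{align*}
So there is an absolute constant $C_1$ such that $|\partial_ih(x)|\le C_1\Lambda$ and $\partial_{ij}h(x)\ge-C_1\Lambda/\sqrt n$. Moreover, $\partial_{ij}h(x)=0$ unless $|k-n|\le5\sqrt n$.

Define $\varphi$ on $\{0,\dots,2n\}$ by $\varphi(0)=0$, $\ \varphi(2n)-\varphi(2n-1)=C_1\Lambda$, and
\[
\varphi(k+2)-2\varphi(k+1)+\varphi(k)=-\frac{C_1\Lambda}{\sqrt n}\,\one\big[|k-n|\le5\sqrt n\big].
\]
All its increments lie in $[C_1\Lambda,12C_1\Lambda]$. Hence $\varphi(|x|)-h(x)$ is monotone and submodular. It vanishes at the empty set and is at most $Z=24C_1n\Lambda$. Let $f_\sigma(x)=(\varphi(|x|)-h(x))/Z$.

The first property holds because $|x|$ and all the $u_B$ are constant on a fiber. For the second, fix $x$. The value $f_\sigma(x)$ is determined by a maximizer $z$ in the definition of $\tilde G(x)$ and by the integer $\sum_B\sigma_B(z)\one[u_B(z)=0]$. This gives at most $4^n(|\cB|+1)\le8^n$ possibilities.
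\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:l1}]
Take $\sigma_B=\sigma_B^*$ for every term. By Lemma~\ref{lem:embed} and property (c), Lemma~\ref{lem:fiber} applies on every fiber in $\Omega$, with $\eta=1/Z$ and $d=s/3$. So every polynomial $P$ of degree less than $s/3$ satisfies
\[
\|f_\sigma-P\|_1\ge\frac{c_0}{2Z}=\Omega\Big(\frac1{n\ln n}\Big).
\]
This exceeds $\eps$ for some $n=\Theta\big(1/(\eps\log(1/\eps))\big)$. For this $n$,
\[
s=\sqrt{\ln n}\cdot n^{3/4}=\Theta\big(\eps^{-3/4}/\log^{1/4}(1/\eps)\big).\qedhere
\]
\end{proof}

\subsection{Learning with $\ell_1$ error}

Choosing the functions $\sigma_B$ at random turns the construction into a lower bound for learning.

\begin{theorem}\label{thm:queries}
Let $\eps$ be sufficiently small. PAC learning monotone submodular functions of $\Theta(1/(\eps\log(1/\eps)))$ variables with range in $[0,1]$, over the uniform distribution and with $\ell_1$ error $\eps$, requires $2^{\Omega(\eps^{-3/4}/\log^{1/4}(1/\eps))}$ random examples or value queries.
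\end{theorem}

\begin{proof}
Choose all values of all the $\sigma_B$ independently and uniformly. Fix a hypothesis $h$ and a fiber in $\Omega$. Let $B$ be a term given by (c) for this fiber, and condition on the functions attached to all other terms.

The value of $x\cap B$ partitions the fiber into $k\ge2^{s/3}$ classes of equal size. On each class, $f_\sigma$ is one of two functions that differ by $1/Z$ at every point, and an independent fair bit decides which. For at least one of the two, the average of $|f_\sigma-h|$ over the class is at least $1/(2Z)$. By Hoeffding's inequality this happens in at least $k/4$ classes, except with probability $e^{-k/8}$. In that case the average error on the fiber is at least $1/(8Z)$. There are at most $3^n$ fibers, so
\[
\Pr_\sigma\Big[\|f_\sigma-h\|_1<\frac{c_0}{8Z}\Big]\le3^n\exp\big(-2^{s/3}/8\big).
\]

Choose $n=\Theta(1/(\eps\log(1/\eps)))$ with $c_0/(8Z)>\eps$. Consider a learner that sees at most $t$ values of the target. Fix its coins and the locations of its random examples. By Lemma~\ref{lem:embed}, it can then output at most $8^{nt}$ different hypotheses. Its success probability is therefore at most $8^{nt}3^n\exp(-2^{s/3}/8)$. For this to reach $2/3$ we need $t=\Omega(2^{s/3}/n)=2^{\Omega(s)}$.
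\end{proof}

\end{document}
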